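# Hybrid Goldstone Modes at Eight Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the double copy bootstrap of hybrid Goldstone modes from six to eight points, assuming factorization only on poles that exchange a single scalar. Eight-point consistency fixes the last free parameter of the six-point numerators, at a value different from the one selected by the Adler zero. The proposed gauged nonlinear sigma model therefore has no eight-point continuation. For the corrected value we construct an eight-point solution with finitely many derivative orders. Its double copy is a Lovelock brane whose Gauss-Bonnet coefficient is $5/9$ of the DBI-Lovelock value, and no other coefficient is allowed.

## Introduction

The double copy [2] builds the amplitudes of several Goldstone theories from two sets of kinematic numerators. Li, Roest and ter Veldhuis [1] classified local scalar numerators at low multiplicity and found two four-point seeds, gluon exchange and the pion contact term. They bootstrapped the sum of the two to six points, requiring soft degree $\sigma\geq0$ throughout and the nonlinear sigma model (NLSM) at highest order. The result is a gauged NLSM. Its double copy with the NLSM is the DBI-Lovelock theory, which interpolates between Dirac-Born-Infeld (DBI) and the special Galileon. They conjectured that the construction continues at higher multiplicity.

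Higher-point constraints are known in two related settings. Brown et al. [3] obtained them for pure contact seeds. Carrasco, Lewandowski and Pavao [4] allowed external gluons and were led to the dimensional reduction of $(DF)^2+\mathrm{YM}$ theory [5]. That theory has an infinite tower of operators and modifies the six-pion amplitude. Ref. [1] argued that a theory of pion scattering alone can avoid both features.

In this Letter we decide the conjecture. Let $c\neq0$ be the relative coupling of the seeds. We prove the following, in general spacetime dimension.

1. The six-point solutions with three derivative orders and $\sigma\geq0$ form a family with one parameter $\gamma$. They extend to eight points **if and only if $\gamma=c^2$**. The gauged NLSM of [1] has $\gamma=0$.
2. For $\gamma=c^2$ there is an eight-point solution with four derivative orders and $\sigma\geq0$.
3. Consider a Lovelock brane with couplings $g_1\neq0,g_2,\dots$, defined in (21). Its four- and six-point amplitudes are the double copy of the NLSM with numerators that extend to eight points **if and only if $g_2=\frac59g_1^2$**. DBI-Lovelock has $g_2=g_1^2$.

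The six-point modification of [4] is thus unavoidable even if nothing is assumed about gluon factorization. The infinite tower is avoidable, at least through eight points.

## BCJ Representations

We normalise the scalar product so that $s_{ij}=p_i\cdot p_j$, and write trivalent trees using brackets and an invariant pairing. A set of scalar numerators $N_n$ assigns to each tree a polynomial in the $s_{ij}$. It obeys antisymmetry and the Jacobi identity, and is covariant under $S_n$. Its part of degree $d$ is $N_n^{(d)}$. Numerators with the same partial amplitudes $A_n=\sum N/D$ are identified. The seeds of [1] are

$$N_4(\langle[1,2],[3,4]\rangle)=(s_{23}-s_{13})(1+2c\,s_{12}).\tag{1}$$

The bootstrap condition concerns poles that split the legs into two odd sets. There the residue of $A_n$ must be the product of lower amplitudes, so that $N(\langle\ell,\ell'\rangle)\simeq N(\langle\ell,x\rangle)\,N(\langle x,\ell'\rangle)$ up to gauge transformations. A uniform sign in this rule can be absorbed into $N_6$. We impose nothing on the other poles.

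We will use three tools.

**Four-point invariant.** For any four legs, let $n_s,n_t,n_u$ be the numerators of $\langle[1,2],[3,4]\rangle$, $\langle[2,3],[1,4]\rangle$ and $\langle[3,1],[2,4]\rangle$. With $(s,t,u)=(s_{12},s_{23},s_{13})$, all partial amplitudes are determined by

$$\mathcal A=tn_s-sn_t=un_t-tn_u=sn_u-un_s .\tag{2}$$

This polynomial does not depend on the order of the legs. At $s=0$ it gives $n_s=\mathcal A/t$. The seeds have

$$\mathcal A_4=s^2+t^2+u^2-6c\,stu.\tag{3}$$

**Pairs.** The residue at $s_{ij}=0$ is a BCJ amplitude with a composite leg $g=[i,j]$ of momentum $k=p_i+p_j$. It is an odd polynomial in $e=p_j-p_i$, which acts like a polarization, as in the scaffolding of [6]. Since $e$ enters no propagator, we may expand in the invariants containing it, or assign them values. By (1), a pair couples to a scalar of momentum $p$ through

$$[g,\phi_p]=(e\cdot p)\,\phi.\tag{4}$$

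The contact seed has no two-particle residue.

**Soft relation.** Take a tree and attach an extra leg $0$ to each of its external legs in turn. The resulting numerators sum to zero by the Jacobi identity. If the momentum of leg $0$ is orthogonal to all other momenta, the remaining propagators agree in every term. Hence

$$\sum_j\operatorname{Res}_{[0,j]}A=0\qquad\text{on that locus}.\tag{5}$$

This is the kinematic analogue of Weinberg's charge conservation [7]. The legs may be composite. Products of the momentum of leg $0$ with the vectors $e$ remain free.

## BCJ bootstrap

### Six points

Take the residue on two pairs $g_1,g_2$, and call the remaining scalars $a,b$. With $q=p_a-p_b$, define

$$s=k_1\cdot k_2,\quad t=k_2\cdot p_a,\quad u=k_1\cdot p_a,\quad\delta=t-u,$$

$$\epsilon=e_1\cdot e_2,\quad\xi_{ij}=e_i\cdot k_j,\quad q_i=e_i\cdot q .$$

The loci $t=0$ and $u=0$ are three-particle poles on which both four-point factors need a two-particle residue. This happens only at degree two. For $d=3,4$ we therefore have $\mathcal A^{(d)}=tu\,Q^{(d)}$, with $Q^{(d)}$ of degree $d-1$. The Supplementary Material shows that $Q^{(d)}$ determines $N_6^{(d)}$.

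The polynomial $Q^{(d)}$ is odd in each $e_i$ and symmetric under $a\leftrightarrow b$. At degree three this already gives

$$Q^{(3)}=\alpha_1s\epsilon+\alpha_2\xi_{12}\xi_{21}+\alpha_3q_1q_2 .\tag{6}$$

Using also the symmetry $g_1\leftrightarrow g_2$,

$$\begin{aligned}Q^{(4)}={}&s\,(\gamma_1s\epsilon+\gamma_2\xi_{12}\xi_{21}+\gamma_3q_1q_2)+\beta_1\delta^2\epsilon+\beta_2\delta(\xi_{12}q_2-\xi_{21}q_1)\\&+\epsilon\,[\beta_3(\xi_{12}^2+\xi_{21}^2)+\beta_4(q_1^2+q_2^2)+\beta_5\epsilon^2].\end{aligned}\tag{7}$$

Apply (5) to the scalar $0$ in the amplitude with legs $g_1,0,1,2,3$. With $y_j=e_1\cdot p_j$ and $y_0=-y_1-y_2-y_3$, this gives

$$\sum_{j=1}^3\big(tu\,Q^{(d)}\big)_{g_2=[0,j]}=\begin{cases}-6c\,y_0\,stu,&d=3,\\0,&d=4.\end{cases}\tag{8}$$

In the $j$th term,

$$\epsilon=y_j-y_0,\quad\xi_{12}=y_j+y_0,\quad q_1=y_a-y_b,\quad\xi_{21}=s,\quad q_2=\delta .$$

The terms of (7) that are cubic in $e_1$ contain no Mandelstam variable. The three products $tu$ in (8) are linearly independent, so these terms vanish for each $j$ separately. Thus $\beta_3=\beta_4=\beta_5=0$.

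For the rest, choose $y_1=1$ and $y_2=y_3=0$, and put $r_j=k_1\cdot p_j$. The term $j=1$ has $s=r_1$, $\delta^2=(r_2-r_3)^2$ and $(\epsilon,\xi_{12},q_1)=(2,0,0)$. The term $j=2$, with $a=1$, has $s=r_2$, $\delta=r_3-r_1$ and $(\epsilon,\xi_{12},q_1)=(1,-1,1)$. The term $j=3$ follows by symmetry. Writing $r=r_1$ and $w=r_2r_3$, Eq. (8) becomes

$$(4\alpha_1-2\alpha_2)\,rw+2\alpha_3\,r(r^2-w)=6c\,rw,$$

$$-8\beta_1w^2-4(\beta_1-\beta_2)r^4+(\gamma_1+\gamma_2-3\gamma_3+9\beta_1-4\beta_2)\,r^2w=0 .$$

Hence $\alpha_3$ and all $\beta_i$ vanish, and

$$4\alpha_1-2\alpha_2=6c,\qquad\gamma_1+\gamma_2=3\gamma_3 .\tag{9}$$

This leaves one free parameter at degree three and two at degree four, in agreement with the counting in [1].

If $\sigma\geq0$, each two-particle residue vanishes when one of its constituents is soft. Then $Q^{(d)}=0$ at $e_1=k_1$, which forces $\alpha_1=-\alpha_2=c$ and $\gamma_3=0$. With $\gamma=\gamma_1$,

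$$Q^{(3)}=c\,T,\qquad Q^{(4)}=\gamma\,sT,\qquad T=s\epsilon-\xi_{12}\xi_{21}.\tag{10}$$

### Eight points

We now show, without any assumption on soft degrees, that the existence of $N_8^{(5)}$ requires

$$\boxed{\gamma_2+\gamma_3=c\,\alpha_2 .}\tag{11}$$

The three-particle residues of $N_8^{(5)}$ are $N_4^{(1)}N_6^{(4)}+N_4^{(2)}N_6^{(3)}$. Group the legs into pairs $g_1,g_2,g_3$ and $g_4=[a,b]$, and write $S_{ij}=k_i\cdot k_j$.

First consider $W=[g_1,g_2]$, with momentum $k=k_1+k_2$, and put $v=k_2-k_1$. At six points its coupling to a scalar is $n_s=uQ^{(d)}|_{s=0}$. This vanishes for $d=4$, since $Q^{(4)}$ is divisible by $s$. For $d=3$ it is

$$[W,\phi_p]=\lambda\,\xi_{12}\xi_{21}\,(v\cdot p)\,\phi,\qquad\lambda=-\tfrac12\alpha_2 .\tag{12}$$

In $N_8^{(5)}$ this coupling multiplies the contact seed, which has no two-particle residue. The invariant (2) for the legs $W,g_3,a,b$ therefore vanishes at $t=0$ and at $u=0$:

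$$\mathcal A([g_1,g_2],g_3,a,b)=tu\,Q_{12}.$$

Here $Q_{12}=-Q_{21}$ has degree four and is odd in each of $e_1,e_2,e_3$. The proof of (11) computes one maximal residue in two ways.

**The maximal residue.** Let $\mathsf n$ be the numerator of $\langle[g_1,g_2],[g_3,g_4]\rangle$ on its five poles. By (2), $\mathsf n=uQ_{12}$ with $u=k\cdot p_a=\frac12\xi_{43}$. So $\xi_{43}$ divides $\mathsf n$, and by permutation symmetry so do $\xi_{34}$, $\xi_{12}$ and $\xi_{21}$. The quotient has degree one and is even in every $e_i$. It is therefore a multiple of the only remaining Mandelstam variable:

$$\mathsf n=\mu\,\xi_{12}\xi_{21}\xi_{34}\xi_{43}\,(S_{23}-S_{13}).\tag{13}$$

**First computation of $\mu$.** Consider the five-point residue with $W$ and four scalars $j=1,\dots,4$. Set

$$e_1\cdot e_2=0,\qquad e_1\cdot p_j=-\tfrac14\xi_{12},\qquad e_2\cdot p_j=-\tfrac14\xi_{21},$$

which respects momentum conservation. Let $F$ be the coefficient of $\xi_{12}\xi_{21}$. Its numerators have degree three and are covariant under permutations of the scalars. They are odd in $v$, because $W$ is antisymmetric in $g_1,g_2$. By (12), the residue of $F$ on $[W,j]$ is $\lambda\,v\cdot p_j$ times the contact seed.

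We claim that $F$ vanishes at $v=k$. This locus is $k_1\cdot p_j=0$, where (5) applies to $g_1$ in the amplitude with legs $g_1,g_2,1,\dots,4$. It expresses the residue on $W$ through the residues on $[g_1,j]$. Each of these is $e_1\cdot p_j=-\frac14\xi_{12}$ times the $g_2$-residue of $A_6^{(4)}$, with $p_j$ replaced by $p_j+k_1$.

These four residues have the same Mandelstam arguments. Their $e_2$-arguments are $\xi_{21}(\delta_{lj}-\frac14)$ for $l=1,\dots,4$. Only the part linear in $e_2$ contributes to $F$, and it cancels in the sum over $j$. This proves the claim.

Thus $F$ satisfies all the conditions that led from (6) to $Q^{(3)}=cT$, with $e_1$ replaced by $v$ and $c$ by $\lambda c$. Its residue on $g_3$ is

$$\mathcal A=tu\,\lambda c\,\big[(k\cdot k_3)(v\cdot e_3)-(v\cdot k_3)(e_3\cdot k)\big].$$

At $k\cdot k_3=0$ we have $v\cdot k_3=S_{23}-S_{13}$ and $e_3\cdot k=-\xi_{34}$. Comparison with (13) gives

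$$\mu=\tfrac12\lambda c=-\tfrac14c\,\alpha_2 .\tag{14}$$

**Second computation of $\mu$.** Now consider the five-point residue with legs $g_1,g_2,g_3,a,b$, with $s_{ab}$ arbitrary. Set $e_i\cdot e_j=e_i\cdot q=k_i\cdot q=0$ for $i,j\leq3$. We keep the notation $\xi_{i4}=e_i\cdot(p_a+p_b)=-\sum_{j\leq3}\xi_{ij}$.

By degree and parity, each $Q_{ij}$ is now linear in Mandelstam variables. For $\{i,j,l\}=\{1,2,3\}$ we can write

$$Q_{ij}=S_{jl}U_{ij}-S_{il}U_{ji},$$

where the $U_{ij}$ are trilinear in $e_1,e_2,e_3$ and depend only on the $\xi$'s. At $s_{ab}=S_{13}+S_{23}=0$, the polynomial identity $Q_{12}=2\mathsf n/\xi_{43}$ gives

$$U_{12}+U_{21}=4\mu\,\xi_{12}\xi_{21}\xi_{34}.\tag{15}$$

Next apply (5) to $g_2$, on $S_{12}=S_{23}=0$. The residues on $[g_2,g_1]$ and $[g_2,g_3]$ are $tu\,S_{13}U_{21}$ and $tu\,S_{13}U_{23}$. The residues on $[g_2,a]$ and $[g_2,b]$ are $\frac12\xi_{24}\,tu\,Q^{(4)}$, evaluated for $g_1,g_3$ with $q$ replaced by $q\pm k_2$. Therefore

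$$U_{21}+U_{23}=-\xi_{24}\,(\gamma_2\,\xi_{13}\xi_{31}+\gamma_3\,\xi_{12}\xi_{32}).\tag{16}$$

Sum (15) and (16) over cyclic permutations of $1,2,3$. Both left-hand sides become the sum of all six $U_{ij}$. Let

$$\Omega=\sum_{(i,j,l)\in S_3}\xi_{ij}\xi_{ji}\xi_{li},$$

which is a nonzero polynomial. The right-hand sides become $-4\mu\,\Omega$ and $(\gamma_2+\gamma_3)\,\Omega$. Hence $\gamma_2+\gamma_3=-4\mu$, and (14) proves (11).

## Single copy: the gauged NLSM

For the family (10), the constraint (11) reads

$$\gamma=c^2.\tag{17}$$

The gauged NLSM of [1] has the NLSM as its degree-four numerator. NLSM amplitudes have no two-particle poles, so this is $\gamma=0$, and $N_8^{(5)}$ does not exist. No additional operators such as $F^4$ or $F^2\phi^4$ can help, since the pion amplitudes of any such Lagrangian obey the factorization we assumed.

We now show that (17) is sufficient.

**Degrees three to five.** The correlator of $n$ transverse scalars in the open bosonic string is

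$$I_n=\sum_{\text{pairings}}\ \prod z_{ij}^{-2}.$$

He, Teng and Zhang [8] showed that integration by parts against the Koba-Nielsen factor reduces it to Parke-Taylor factors. The coefficients are polynomials in $\alpha's_{ij}$ and $1/(1-\alpha's_{i\cdots j})$. Expanding in $\alpha'=c$ and symmetrizing gives scalar numerators. These are the amplitudes associated with $(DF)^2+\mathrm{YM}$ theory in [9].

When an odd set of punctures collides, the form $I_n$ has a simple pole whose residue is the product of the two lower correlators. The bootstrap condition therefore holds. At $p_i=0$, the Koba-Nielsen factor is independent of $z_i$ and $I_n$ is a total derivative in $z_i$. So there is no soft pole, and $\sigma\geq0$. At four points, after normalisation,

$$\mathcal A=-2\sum_{\rm cyclic}\frac{tu}{1-cs}=s^2+t^2+u^2-6c\,stu+O(c^3).\tag{18}$$

We keep only the orders $c^0,c^1,c^2$. This gives the seeds (1), the numerators $N_6^{(2)},N_6^{(3)},N_6^{(4)}$, and the numerators $N_8^{(3)},N_8^{(4)},N_8^{(5)}$. By (17), they have $\gamma=c^2$.

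**Degree six.** At the next order we depart from the string, whose tower would continue. We need $N_8^{(6)}$ with residue $N_4^{(2)}N_6^{(4)}$ and nothing else.

Let $\nu_n$ be the NLSM numerators, normalised by $N_4^{(2)}=2c\,\nu_4$. We use the extension of the NLSM by cubic bi-adjoint scalars $\varphi$ due to Cachazo, Cha and Mizera [10]. Its single-trace half-integrand is $\mathrm{PT}(\beta)\det\mathsf A_{\bar\beta}$. Here $\beta$ orders the $\varphi$'s, and $\mathsf A_{ij}=s_{ij}/z_{ij}$ is restricted to the pions. Its amplitudes factorize and vanish for an odd number of pions. With two $\varphi$'s they equal those of the NLSM.

Choose the flavour algebra $so(D+1)$. Give a $\varphi$ of momentum $p_i$ the generator $f_i=p_i\wedge\hat n$, with $\hat n$ a unit vector along the extra direction. This identification of flavour with field strength follows [11]. Define $h_n$ as the sum, over all choices of four legs, of the flavour-dressed single-trace amplitude in which those legs are $\varphi$'s.

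The matrix-tree theorem expands $\det\mathsf A_{\bar\beta}$ into forests, with one factor $s_{ij}$ for each pion $i$. Hence $h_n$ has polynomial numerators of degree $n-2$. They vanish when any leg is soft, so $\sigma\geq0$.

On a pole with two odd sides, the four $\varphi$'s can split in three ways.

- A split $2|2$ leaves an odd number of pions on each side and gives zero.
- A split $4|0$ gives $\nu$ times the terms of $h$ in which the exchanged leg is a pion.
- In a split $3|1$, the side with one $\varphi$ gives $\nu$ times $\sum_if_i$. Since $f$ is linear in momentum, this sum is the generator assigned to the exchanged leg. We obtain $\nu$ times the remaining terms of $h$.

The residue of $h_n$ is thus $h_L\nu_R+\nu_Lh_R$. By (2), the only symmetric four-point amplitude of this degree is $stu$, so $h_4=\kappa\nu_4$ for a constant $\kappa$. The combination

$$d_n=h_n-\kappa\left(\tfrac n2-1\right)\nu_n\tag{19}$$

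obeys the same residue rule and has $d_4=0$. So $d_6$ has no three-particle poles, and $d_8$ has residue $\nu_4d_6$.

The double pole of $d_6$ in $s_{12}$ and $s_{34}$ arises only when legs $1,\dots,4$ are the $\varphi$'s. Its residue is a nonzero multiple of $\mathrm{tr}([f_1,f_2][f_3,f_4])\,stu\propto T\,stu$. We rescale all $d_n$ by one constant so that $d_6$ has $Q^{(4)}=sT$.

Then $4c^2\nu_6+\gamma d_6$ realises every member of the family (10). By uniqueness, the string numerator is the member with $\gamma=c^2$. The construction is completed by

$$N_6^{(4)}=4c^2\nu_6+c^2d_6,\qquad N_8^{(6)}=8c^3\nu_8+2c^3d_8.\tag{20}$$

The eight-point solution has degrees three to six, the range anticipated in [1], and it has $\sigma\geq0$. Its highest term is not the NLSM. This proves results 1 and 2.

## Double copy: DBI-Lovelock

Let $K$ be the extrinsic curvature of the brane with metric $\eta_{\mu\nu}+\partial_\mu\phi\,\partial_\nu\phi$, and let $E_k$ denote elementary symmetric polynomials. The even $E_k(K)$ are the Lovelock invariants. The Lagrangian and field equation are [12]

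$$\mathcal L=\sqrt{-g}\left[1+\tfrac{g_1}3E_2+\tfrac{g_2}5E_4+\tfrac{g_3}7E_6+\dots\right],\qquad E_1+g_1E_3+g_2E_5+\dots=0.\tag{21}$$

The highest-derivative terms form the special Galileon when $g_k=g_1^k$ [13]. This choice defines DBI-Lovelock.

Put $\zeta=\partial\phi$ and $\Pi=\partial\partial\phi$. After multiplication by $(1+\zeta^2)^{3/2}$, the field equation through fifth order is

$$(1+\zeta^2)\Box\phi-\zeta\Pi\zeta+g_1E_3(\Pi)-g_1\,\zeta\big(\Pi^2-E_1(\Pi)\,\Pi+E_2(\Pi)\big)\Pi\zeta+g_2E_5(\Pi)=0.\tag{22}$$

We use waves $e^{p\cdot x}$; other conventions only rescale $c$. The four-point amplitude is $s^2+t^2+u^2+2g_1stu$. The four-point double copy of $N_4$ with the NLSM is proportional to $\mathcal A_4$. So the seeds must be (1), with $g_1=-3c$.

**Necessity.** We compare the six-point amplitudes on the locus

$$L:\qquad s_{1j}=s_{2j}=0,\qquad j=3,4,5,$$

a variant of the hidden-zero loci of [14]. Define

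$$x_3=s_{45},\quad x_4=s_{35},\quad x_5=s_{34},\quad m=s_{12}=-x_3-x_4-x_5,$$

$$X_2=x_3x_4+x_3x_5+x_4x_5,\qquad X_3=x_3x_4x_5 .$$

Generic points of $L$ lie on no three-particle pole.

On $L$, the three-leg currents that mix $\{1,2\}$ with $\{3,4,5\}$ vanish. The remaining one obeys $\Box\phi_{345}=2X_2-2g_1X_3$. The cubic terms of (22) contribute $(2m-g_1m^2)\,\Box\phi_{345}$. The two quintic terms contribute $2g_1m^2X_2$ and $-2g_2m^2X_3$. Their sum is

$$M_6^{\rm brane}\big|_L=4mX_2-4g_1\,mX_3+2(g_1^2-g_2)\,m^2X_3 .\tag{23}$$

For the double copy of any numerators with the NLSM, the Supplementary Material proves

$$M_6\big|_L=\sum_{j\neq l\in\{3,4,5\}}\mathcal A\big([1,j],[2,l],a,6\big),\tag{24}$$

where $a$ is the remaining label. The term $(j,l)=(3,4)$ has

$$tu=x_3x_4,\quad s=\epsilon=m+x_5,\quad\xi_{12}=\xi_{21}=x_5-m,$$

$$q_1=2x_4+x_5-m,\quad q_2=2x_3+x_5-m .$$

Suppose that (24) equals a nonzero constant times (23). The degree-three numerator contributes

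$$2(\alpha_1+\alpha_2)\,m^2X_2+(10\alpha_1-14\alpha_2)\,mX_3 .$$

There is no $m^2X_2$ term in (23), so (9) gives $\alpha_1=-\alpha_2=c$. The contribution is then $24c\,mX_3$, which fixes the constant to be $2$.

At $x_5=0$, the degree-four numerator contributes

$$4\gamma_3\,m\,x_3x_4\,(3m^2+2x_3x_4).$$

The corresponding term of (23) vanishes there, so $\gamma_3=0$. The numerators are therefore of the form (10), without assuming $\sigma\geq0$.

On $L$ we have $T=4mx_5$ in the term $(3,4)$, and the full degree-four contribution is $16\gamma\,m^2X_3$. Matching with (23) gives $g_1^2-g_2=4\gamma$. With $\gamma=c^2$ and $g_1=-3c$,

$$\boxed{g_2=\tfrac59\,g_1^2 .}\tag{25}$$

DBI-Lovelock violates this condition.

**Sufficiency.** Let $M_n$, for $n\leq8$, be the double copy of the NLSM with the solution constructed above. It has only the odd-set poles of the NLSM and factorizes on them. Using the NLSM numerators of [15],

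$$M_n\propto\sum_\alpha\Big(\prod_{i=2}^{n-1}p_i\cdot Y_i\Big)A_n(1,\alpha,n),$$

where $Y_i$ is the sum of the momenta to the left of leg $i$.

Scale a middle momentum $p_i$ by $\tau$. Up to $O(\tau^2)$, the product is $p_i\cdot Y_i$ times a factor independent of the position of $i$. The sum over that position vanishes by the fundamental BCJ relation. Since $A_n=O(1)$, we get $M_n=O(\tau^2)$.

Brane amplitudes have the same soft degree. If the lower amplitudes agree, the difference at $n$ points is a polynomial of degree at most $n-1$ with a double zero in every soft limit. The all-line soft shift of [16] shows that such a polynomial vanishes in $n-2$ dimensions. It is therefore a multiple of the Gram determinant of $n-1$ momenta, which is the Galileon contact term.

We can absorb this difference in $g_2$ at six points and in $g_3$ at eight points. So $M_4$, $M_6$ and $M_8$ are the amplitudes of a Lovelock brane, and the necessity argument shows that it obeys (25). This proves result 3. In these conventions the brane is

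$$\mathcal L=\sqrt{-g}\,\big[1-c\,E_2+c^2E_4+\dots\big],$$

whereas DBI-Lovelock has $\frac95c^2E_4$.

## Conclusion

The six-point ambiguity of the hybrid bootstrap is fixed by eight-point consistency, and the value is incompatible with an enhanced soft limit at highest order. The gauged NLSM of [1] does not continue to eight points, and DBI-Lovelock does not arise from this bootstrap. A finite hybrid solution does exist through eight points, and its double copy is a Lovelock brane obeying (25).

These results have three limits. We work without Gram constraints, as in [1]; in four dimensions the Gauss-Bonnet term is trivial and (25) says nothing. We do not exclude eight-point numerators that violate factorization themselves but still give DBI-Lovelock after the double copy. Finally, we have not shown that the finite solution continues to ten points, or that its even poles describe a gauge theory.

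## Supplementary Material

### Uniqueness at six points

A polynomial partial amplitude $A(1,\dots,n)$ that obeys the BCJ relations vanishes on $s_{13}=\dots=s_{1,n-1}=0$. Indeed, on that locus the fundamental BCJ relation for leg $1$ and $U(1)$ decoupling combine to $s_{12}A=0$. It likewise vanishes on $s_{24}=\dots=s_{2n}=0$. For $n=5,6$ these two sets of invariants are linearly independent. A polynomial amplitude of degree at most one is therefore zero.

Now take two six-point solutions of degree $d\leq4$ with the same three-particle residues and the same $Q^{(d)}$. A two-particle residue of their difference is a five-point BCJ amplitude without poles. It is odd in $e$, so its degree in the five-point Mandelstam variables is at most $d-3\leq1$. It must vanish. The difference itself then has no poles and degree $d-3\leq1$, so it vanishes too.

### The double copy on $L$

The double copy is $M_6=N(\langle\Xi,6\rangle)$. Here $\Xi$ is the Lie polynomial in which the word $\omega$ has coefficient $A^{\rm NLSM}(\omega,6)$. Up to normalisation,

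$$A^{\rm NLSM}(1,\dots,6)=\Big[s_{12}-\frac{(s_{12}+s_{23})(s_{45}+s_{56})}{2s_{123}}\Big]+\text{cyclic}.\tag{26}$$

By (2), each term on the right of (24) also has the form $N(\langle\Xi',6\rangle)$. In this case $\Xi'$ is the Lie polynomial in the letters $[1,j],[2,l],a$ in which the word $xyz$ has coefficient $-s_{xz}$.

It suffices to compare coefficients of words. Both sides are invariant under reversal and under permutations within $\{1,2\}$ and $\{3,4,5\}$. This leaves six words. On $L$ we have $s_{16}=s_{26}=s_{345}=-m$ and $s_{j6}=m+x_j$, and the coefficients are as follows.

| Word | Value of (26) | Contributions $(j,l)$ to (24) |
|---|---|---|
| $12345$ | $0$ | none |
| $13245$ | $-x_4$ | $(3,4)$: $-x_4$ |
| $13425$ | $-m$ | $(3,4)$: $x_4$; $(3,5)$: $-m-x_4$ |
| $13452$ | $m+x_4$ | $(3,5)$: $m+x_4$ |
| $31245$ | $x_4$ | $(3,4)$: $x_4$ |
| $31425$ | $m-x_4$ | $(3,4)$: $-x_4$; $(3,5)$: $m+x_4$; $(4,5)$: $-x_4$ |

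The two sides agree in every row, which proves (24).
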